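\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[mathscr]{eucal}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\swapnumbers
\newtheorem{Thm}[equation]{Theorem}
\newtheorem{Prop}[equation]{Proposition}
\newtheorem{Lem}[equation]{Lemma}
\newtheorem{Cor}[equation]{Corollary}
\theoremstyle{remark}
\newtheorem{Def}[equation]{Definition}
\newtheorem{Hyp}[equation]{Hypothesis}
\newtheorem{Rem}[equation]{Remark}
\newtheorem{Exa}[equation]{Example}
\newtheorem{Cons}[equation]{Construction}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Nil}{Nil}
\DeclareMathOperator{\Spc}{Spc}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Tors}{Tors}
\newcommand{\cA}{\mathscr{A}}
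\newcommand{\cB}{\mathscr{B}}
\newcommand{\cC}{\mathscr{C}}
\newcommand{\cD}{\mathscr{D}}
\newcommand{\cE}{\mathscr{E}}
\newcommand{\cJ}{\mathscr{J}}
\newcommand{\cK}{\mathscr{K}}
\newcommand{\cL}{\mathscr{L}}
\newcommand{\cM}{\mathscr{M}}
\newcommand{\cP}{\mathscr{P}}
\newcommand{\cT}{\mathscr{T}}
\newcommand{\mmod}{\mathrm{mod}\text{-}}
\newcommand{\mK}{\mmod\cK}
\newcommand{\MK}{\mathrm{Mod}\text{-}\cK}
\newcommand{\Spch}{\Spc^{\mathrm{h}}}
\newcommand{\unit}{\mathbf{1}}
\newcommand{\pot}[1]{^{\otimes #1}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\fS}{\mathfrak{S}}

\begin{document}

\title{Nilpotence theorems without rigidity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In every essentially small tensor-triangulated category, rigid or not, tensor-nilpotence is detected by homological functors to simple tensor-abelian categories. We classify these functors by a spectrum which agrees with Balmer's homological spectrum in the rigid case, and we show that maximal Serre ideals do not suffice in general.
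\end{abstract}

\maketitle

\section{Introduction}

A nilpotence theorem promises that a map which no field can see has a vanishing tensor power. The prototype is due to Devinatz, Hopkins and Smith \cite{DHS88,HS98}, with Morava $K$-theories as fields, and Thomason \cite{Tho97} proved one for perfect complexes on schemes. Balmer \cite{Bal20} found a version for every essentially small \emph{rigid} tensor-triangulated category~$\cK$. His fields are the quotients of the Freyd envelope $\mK$ by its maximal Serre $\otimes$-ideals.

That theorem has since been refined in several ways. Given an enhancement, the abelian fields can be traded for point-like triangulated categories \cite{BHR26,BC26}. For Schur-finite categories one field per triangular prime is enough \cite{Hys26,BN26}, although in general a triangular prime can carry several \cite{BHR26}. All these results assume rigidity, and Balmer's proof uses it in its first line, to make the source of the map equal to the unit. Yet duals are missing from many everyday categories: representations of quivers, monoids and bialgebras, polynomial functors, constructible sheaves. In this paper we remove the hypothesis.

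Call an abelian $\otimes$-category \emph{simple} if it has exactly two Serre $\otimes$-ideals. A \emph{homological field} of~$\cK$ is a homological $\otimes$-functor, with flat values, from $\cK$ to a simple category (Definition~\ref{Def:field}). These are the axioms for a field used in \cite[Thm.\,5.6]{Bal20}. Corollary~\ref{Cor:flagship} reads:

\begin{Thm}
\label{Thm:A}
Let $\cK$ be any essentially small tensor-triangulated category. A morphism $f$ of~$\cK$ is $\otimes$-nilpotent if and only if $H(f)$ is $\otimes$-nilpotent for every homological field~$H$ of~$\cK$.
\end{Thm}

No model, ground field or growth condition is assumed. The general form is Theorem~\ref{Thm:main}, which allows flat modules as targets and a closed subset of the triangular spectrum $\Spc(\cK)$ as parameter. It contains \cite[Thm.\,4.1]{Bal20} as its rigid case.

To organize the fields, recall that the prime ideals of a commutative ring are the ideals which are maximal among those avoiding some multiplicative set. We define $\Spch(\cK)$ to be the set of Serre $\otimes$-ideals of $\mK$ which are maximal among those avoiding some $\otimes$-multiplicative class of \emph{morphisms} of~$\cK$. Section~\ref{sec:fields} shows:

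\begin{Thm}
\label{Thm:B}
Every element of $\Spch(\cK)$ is the kernel of a homological field. This identifies $\Spch(\cK)$ with the set of equivalence classes of homological fields, two fields being equivalent if they make the same morphisms $\otimes$-nilpotent. There is a natural surjection $\phi\colon\Spch(\cK)\to\Spc(\cK)$. If $\cK$ is rigid, then $\Spch(\cK)$ is the set of maximal Serre $\otimes$-ideals.
\end{Thm}

One might hope to get away with less. Xu \cite[Ex.\,3.8]{Xu26} observed that, without rigidity, maximal Serre $\otimes$-ideals can miss points of $\Spc(\cK)$. The approach of Nakano, Vashaw and Yakimov \cite{NVY25} avoids this defect by taking maximal elements in each fiber over $\Spc(\cK)$. For nilpotence, even that is not enough (Example~\ref{Exa:counter}):

\begin{Thm}
\label{Thm:C}
There is a tensor-triangulated category $\cK$ such that $\Spc(\cK)$ is a point, $\mK$ has a unique maximal Serre $\otimes$-ideal $\cM$, and some morphism of~$\cK$ which is not $\otimes$-nilpotent vanishes in $(\mK)/\cM$.
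\end{Thm}

So the required fields are not all quotients of $\mK$, and we need a substitute for the field of fractions of a domain. This is the main construction of the paper, Theorem~\ref{Thm:exist}. We cannot adjoin a dual to an object~$X$ without risking total collapse (Example~\ref{Exa:no-duals}). We can, however, adjoin half of one: a new object $Y$ with an evaluation $X\otimes Y\to\unit$ and no coevaluation. This turns maps into~$X$ into maps into~$\unit$ and loses no information about their tensor powers.

When $\cK$ has a model, the construction can be performed among triangulated categories, with two further consequences.

\begin{Thm}
\label{Thm:D}
Suppose that $\cK$ is the homotopy category of a stable symmetric monoidal $\infty$-category.
\begin{enumerate}[\rm(a)]
\item There is a fully faithful tensor-triangulated functor $\cK\to\cL$ such that every point of $\Spch(\cK)$ is the preimage of a maximal Serre $\otimes$-ideal of $\mmod\cL$. (Theorem~\ref{Thm:model}.)
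\item If $\cK$ is Schur-finite, then $\phi\colon\Spch(\cK)\to\Spc(\cK)$ is bijective. (Theorem~\ref{Thm:Schur}.)
\end{enumerate}
\end{Thm}

Part~(b) is a non-rigid counterpart of the theorems of Hyslop \cite{Hys26} and Balmer--Ni \cite{BN26}. The latter needs no model, and we do not know whether Theorem~\ref{Thm:D} holds without one. Free constructions were used earlier in this subject in \cite{Hys24,BHR26}, where they produce counterexamples, including non-rigid ones.

\section{Background and notation}

\begin{Hyp}
Throughout, $\cK$ is an essentially small tensor-triangulated category, not necessarily rigid. Tensor products are symmetric, $\otimes$-functors are strong symmetric monoidal, and `nilpotent' means $\otimes$-nilpotent. From \cite{Bal05} we use that the sets $\supp(s)=\{\cP\mid s\notin\cP\}$ form a basis of closed subsets of $\Spc(\cK)$, that the closure of a prime consists of the primes it contains, and that $\supp(z)\subseteq\supp(s)$ holds exactly when a tensor power of~$z$ is in the thick $\otimes$-ideal generated by~$s$.
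\end{Hyp}

\begin{Def}
A \emph{tensor-abelian category} is an abelian category with a symmetric monoidal structure, right exact in each variable, in which every object is a quotient of a flat one. Here $F$ is \emph{flat} if $F\otimes-$ is exact. It is \emph{simple} if it is non-zero and has no Serre $\otimes$-ideals other than $0$ and itself. A class of morphisms is \emph{multiplicative} if it contains $\mathrm{id}_\unit$ and is closed under~$\otimes$, up to isomorphism of arrows.
\end{Def}

\begin{Rem}
\label{Rem:quotient}
Let $\cB$ be a Serre $\otimes$-ideal in a tensor-abelian category~$\cA$. If $u$ becomes invertible in $\cA/\cB$, then so does $u\otimes F$ for $F$ flat, hence so does $u\otimes N$ for all~$N$, by a flat presentation. Thus the tensor product descends to $\cA/\cB$. Since short exact sequences lift to~$\cA$ up to isomorphism, $\cA/\cB$ is tensor-abelian and the quotient functor $Q_\cB$ preserves flat objects.

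If $\cA$ is essentially small, the Grothendieck category $\Ind(\cA)$ is tensor-abelian. Its tensor product preserves colimits, and flat objects of~$\cA$ stay flat. The ind-extension of a faithful functor is faithful on morphisms with source in~$\cA$, because $\Hom(M,\varinjlim N_j)=\varinjlim\Hom(M,N_j)$ for $M\in\cA$.
\end{Rem}

\begin{Rem}
\label{Rem:Freyd}
We write $x\mapsto\hat x$ for the Yoneda embedding of $\cK$ into the category $\mK$ of finitely presented modules, and $\MK=\Ind(\mK)$. See \cite[\S\,2]{Bal20} and \cite[\S\,2]{BKS19}. Both categories are tensor-abelian and every $\hat x$ is flat. Every object of $\mK$ is of the form $\im(\hat g)$ for a morphism $g$ of~$\cK$. A homological functor $H\colon\cK\to\cC$ extends uniquely to an exact functor $\mK\to\cC$, whose kernel we denote by $\Ker(H)$. If $H$ is a $\otimes$-functor and $\cC$ is tensor-abelian, the extension is a $\otimes$-functor, by right exactness. We also write $H$ for the ind-extension $\MK\to\Ind(\cC)$.

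Let $\cB\subseteq\mK$ be a Serre $\otimes$-ideal. The ind-extension of $Q_\cB$ is the quotient of $\MK$ by the localizing $\otimes$-ideal generated by~$\cB$. We say that a morphism $g$ of~$\cK$ \emph{lies in}~$\cB$ if $\im(\hat g)\in\cB$, that is, if $Q_\cB(\hat g)=0$. We say that $\cB$ \emph{avoids} a class of morphisms if none of them lies in~$\cB$. Finally, $\sqrt\cB$ is the class of morphisms having a tensor power which lies in~$\cB$.

For a thick $\otimes$-ideal $\cJ\subseteq\cK$, let $\cB_\cJ$ be the kernel of $\mK\to\mmod(\cK/\cJ)$. A morphism lies in $\cB_\cJ$ exactly when it vanishes in $\cK/\cJ$.
\end{Rem}

Part~(b) of the next lemma is essentially \cite[Lem.\,4.17]{BKS19}.

\begin{Lem}
\label{Lem:tors}
Let $\cA$ be tensor-abelian and $u\colon M\to F$ a morphism with $F$ flat.
\begin{enumerate}[\rm(a)]
\item For every morphism $g$, we have $u\otimes g=0$ if and only if $u\otimes\im(g)=0$.
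\item If $S$ is a multiplicative class of non-zero morphisms with flat targets, then
\[
\Tors(S):=\{N\in\cA\mid s\otimes N=0\text{ for some }s\in S\}
\]
is a proper Serre $\otimes$-ideal.
\item If $F=\unit$, then $u\otimes\coker(u)=0$.
\item If $g$ and $g'$ have the same source and $\ker(g)\subseteq\ker(g')$, then $\ker(u\otimes g)\subseteq\ker(u\otimes g')$.
\end{enumerate}
\end{Lem}

\begin{proof}
For $g\colon N\to N'$, the map $u\otimes g$ factors as
\[
M\otimes N\twoheadrightarrow M\otimes\im(g)\longrightarrow F\otimes\im(g)\rightarrowtail F\otimes N'.
\]
This gives~(a). In the same way, the condition $u\otimes N=0$ passes to subobjects and quotients of~$N$. It clearly passes to tensor multiples. Let $0\to N'\to N\to N''\to0$ be exact, and suppose $u\otimes N''=0$ and $v\otimes N'=0$. Then $u\otimes N$ factors through the subobject $F\otimes N'$ of $F\otimes N$, so $v\otimes u\otimes N=0$. As $\unit\notin\Tors(S)$, we get~(b). For~(c), let $\pi\colon\unit\to\coker(u)$ be the projection. Then $u\otimes\pi\cong\pi\circ u=0$ and (a) applies. For~(d), write $u\otimes g=(F\otimes g)\circ(u\otimes N)$ and use $\ker(F\otimes g)=F\otimes\ker(g)$.
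\end{proof}

\begin{Cor}
\label{Cor:simple}
In a simple tensor-abelian category, let $u$ be a non-nilpotent morphism with flat target. Then $u\otimes g\neq0$ for every $g\neq0$. If the target of $u$ is~$\unit$, then $u$ is an epimorphism. Moreover, $F\otimes-$ is faithful for every flat $F\neq0$.
\end{Cor}

\begin{proof}
The Serre $\otimes$-ideals $\Tors(\{u\pot n\}_{n\ge0})$ and $\Ker(F\otimes-)$ are proper, hence zero. Now apply Lemma~\ref{Lem:tors}\,(a) and~(c).
\end{proof}

\section{Homological fields and homological primes}
\label{sec:fields}

\begin{Def}
\label{Def:field}
A \emph{homological field} of $\cK$ is a homological $\otimes$-functor $H\colon\cK\to\cC$ to an essentially small simple tensor-abelian category, such that every $H(x)$ is flat. We let $\Nil(H)=\sqrt{\Ker(H)}$ be the class of morphisms $f$ with $H(f)$ nilpotent. By Corollary~\ref{Cor:simple}, its complement is multiplicative and $\{x\mid H(x)=0\}$ is a triangular prime. We say that $H$ \emph{lives over} this prime, and over any subset of $\Spc(\cK)$ containing it.
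\end{Def}

The quotient of $\mK$ by a maximal Serre $\otimes$-ideal gives a homological field. The next theorem provides many more. It does not involve triangles.

\begin{Thm}
\label{Thm:exist}
Let $\cA$ be an essentially small tensor-abelian category and $S$ a multiplicative class of non-zero morphisms with flat targets. Then there is an exact $\otimes$-functor $H\colon\cA\to\cC$ to an essentially small simple tensor-abelian category, which preserves flat objects and satisfies $H(s)\neq0$ for all $s\in S$.
\end{Thm}

\begin{proof}
\emph{Step 1: Symmetric sequences.} Consider the abelian category of functors from the groupoid of finite sets to $\Ind(\cA)$, with the symmetric monoidal structure
\[
(U\otimes V)(I)=\bigoplus_{J\subseteq I}U(J)\otimes V(I\smallsetminus J).
\]
Evaluation at $[n]=\{1,\dots,n\}$ has a left adjoint $N\mapsto N\langle n\rangle$, where $N\langle n\rangle(I)$ is a sum of copies of~$N$ indexed by the bijections $[n]\to I$. We have $N\langle n\rangle\otimes N'\langle m\rangle\cong(N\otimes N')\langle n+m\rangle$. If $N$ is flat then so is $N\langle n\rangle$, since $(N\langle n\rangle\otimes V)(I)$ is a sum of objects $N\otimes V(I\smallsetminus J)$, naturally in~$V$.

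Let $X\in\Ind(\cA)$ be the coproduct of a set of representatives of the flat objects of~$\cA$. It is flat. Put $R(I)=X\pot I$. The isomorphisms $X\pot J\otimes X\pot{I\smallsetminus J}\cong X\pot I$ make $R$ a commutative algebra in symmetric sequences. The category of $R$-modules is abelian, with exactness tested on each~$I$, and $\otimes_R$ is right exact. For $N$ flat, the free module $R\otimes N\langle n\rangle$ is flat, and every module is a quotient of a coproduct of such. So $R$-modules form a tensor-abelian category. Set
\[
i(N)=R\otimes N\langle0\rangle\quad(N\in\cA)\qquad\text{and}\qquad Y=R\otimes\unit\langle1\rangle.
\]
Then $i$ is a $\otimes$-functor which preserves flat objects. It is exact because $i(N)(I)=X\pot I\otimes N$. Since $i(N)\otimes_RY\pot n\cong R\otimes N\langle n\rangle$, adjunction gives isomorphisms
\begin{equation}
\label{eq:half}
\Hom_R\big(i(N)\otimes_RY\pot n,\,R\big)\;\cong\;\Hom(N,X\pot n).
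\end{equation}
They are compatible with tensor products of morphisms, by the definition of the multiplication of~$R$.

\emph{Step 2: Moving the targets to the unit.} For $s\colon M\to F$ in~$S$, choose a split monomorphism $F\to X$. By \eqref{eq:half} it defines a map $i(F)\otimes_RY\to R$. Consider
\[
s^\flat\colon\ i(M)\otimes_RY\xrightarrow{\ i(s)\otimes Y\ }i(F)\otimes_RY\longrightarrow R.
\]
Under \eqref{eq:half}, a product $s_1^\flat\otimes\cdots\otimes s_n^\flat$ corresponds to $s_1\otimes\cdots\otimes s_n$ followed by a split monomorphism into $X\pot n$. Hence it is non-zero. These products, for $n\geq0$, form a multiplicative class $S^\flat$ of non-zero morphisms whose target is the unit~$R$.

\emph{Step 3: Passing to a simple quotient.} Choose an essentially small full subcategory $\cA'$ of $R$-modules which contains $i(\cA)$ and~$Y$, is closed under finite sums, kernels, cokernels and $\otimes_R$, and contains with each object a flat module mapping onto it. One obtains it by applying these operations countably many times. Then $\cA'$ is tensor-abelian. By Lemma~\ref{Lem:tors}, $\Tors(S^\flat)\subseteq\cA'$ is a proper Serre $\otimes$-ideal containing every $\coker(s^\flat)$. By Zorn's Lemma it is contained in a maximal one,~$\cM$. The category $\cC=\cA'/\cM$ is simple, and $H=Q_\cM\circ i$ is an exact $\otimes$-functor preserving flat objects. For $s\in S$, the image of $s^\flat$ in~$\cC$ is an epimorphism onto $\unit\neq0$. It factors through $H(s)\otimes Q_\cM(Y)$, so $H(s)\neq0$.
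\end{proof}

\begin{Rem}
Adjoining a morphism by means of a symmetric algebra is a device familiar from Deligne \cite[\S\,7]{Del90}. The ordinary symmetric algebra of~$X$ would not do here, as coinvariants can kill $s\pot n$. Think of the identity of an odd line over~$\bbQ$. The object $Y$ makes the action of the symmetric group free. The resulting algebra $R$ is the one whose modules are symmetric spectra \cite[\S\,7]{Hov01}.
\end{Rem}

Applying Theorem~\ref{Thm:exist} to $\cA=(\mK)/\cB_0$, we obtain:

\begin{Cor}
\label{Cor:exist}
If a Serre $\otimes$-ideal $\cB_0\subseteq\mK$ avoids a multiplicative class $S$ of morphisms of~$\cK$, then there is a homological field $H$ such that $\Ker(H)$ contains $\cB_0$ and avoids~$S$.\qed
\end{Cor}

\begin{Def}
A \emph{homological prime} of $\cK$ is a Serre $\otimes$-ideal of $\mK$ which, for some multiplicative class $S$ of morphisms of~$\cK$, is maximal among the Serre $\otimes$-ideals avoiding~$S$. We denote the set of homological primes by $\Spch(\cK)$. By Zorn's Lemma, every Serre $\otimes$-ideal avoiding a multiplicative class $S$ is contained in a homological prime avoiding~$S$.
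\end{Def}

\begin{Lem}
\label{Lem:join}
If two Serre $\otimes$-ideals of $\mK$ satisfy $\sqrt{\cB_1}=\sqrt{\cB_2}$, then the Serre $\otimes$-ideal $\cB$ which they generate satisfies $\sqrt\cB=\sqrt{\cB_1}$.
\end{Lem}

\begin{proof}
The objects with a finite filtration whose subquotients are in $\cB_1\cup\cB_2$ form a Serre subcategory. It is stable under tensoring with flat objects, hence with all objects, so it equals~$\cB$.

Let $f,g$ be morphisms of $\cK$ such that $\im(\hat f)$ and $\im(\hat g)$ become isomorphic modulo~$\cB_j$, for $j=1$ or~$2$. Applying Lemma~\ref{Lem:tors}\,(a) in $(\mK)/\cB_j$ to one tensor factor at a time, we see that $f\pot n$ lies in $\cB_j$ if and only if $g\pot n$ does. So $f\in\sqrt{\cB_1}$ if and only if $g\in\sqrt{\cB_1}$.

Now let $f$ lie in~$\cB$ and filter $\im(\hat f)$ as above. Each term of the filtration is the image of a morphism of~$\cK$, and consecutive terms are isomorphic modulo $\cB_1$ or modulo~$\cB_2$. Starting from the zero morphism, we get $f\in\sqrt{\cB_1}$ by induction.
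\end{proof}

\begin{Thm}
\label{Thm:classif}
Every homological prime is the kernel of a homological field. Conversely, for every homological field $H$ there is a unique homological prime $\cB$ with $\sqrt\cB=\Nil(H)$, and it contains $\Ker(H)$.
\end{Thm}

\begin{proof}
If $\cB$ is maximal among the ideals avoiding~$S$, Corollary~\ref{Cor:exist} for $\cB_0=\cB$ gives a field with kernel~$\cB$. Given~$H$, choose a homological prime $\cB\supseteq\Ker(H)$ which avoids the multiplicative complement of $\Nil(H)$. Then $\sqrt\cB=\Nil(H)$. Finally, let $\cB_1,\cB_2$ be homological primes with the same radical. By Lemma~\ref{Lem:join}, the ideal which they generate avoids every multiplicative class avoided by $\cB_1$ or by~$\cB_2$. By maximality it is equal to both.
\end{proof}

\begin{Cor}
\label{Cor:surj}
The set $\Spch(\cK)$ is contravariantly functorial in~$\cK$, and the formula $\phi(\cB)=\{x\in\cK\mid\hat x\in\cB\}$ defines a natural surjection $\phi\colon\Spch(\cK)\to\Spc(\cK)$.
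\end{Cor}

\begin{proof}
Homological fields pull back along a tensor-triangulated functor~$G$, with $\Nil(H\circ G)=G^{-1}\Nil(H)$. Theorem~\ref{Thm:classif} then gives functoriality, and shows that $\phi$ is well defined and natural. For $\cP\in\Spc(\cK)$, the ideal $\cB_\cP$ avoids the multiplicative class $\{\mathrm{id}_s\mid s\notin\cP\}$. Any homological prime $\cB\supseteq\cB_\cP$ avoiding this class has $\phi(\cB)=\cP$.
\end{proof}

The following completes the proof of Theorem~\ref{Thm:B}. It also shows that, in the rigid case, every homological field is one of Balmer's residue fields followed by a faithful exact functor. Compare the proof of \cite[Thm.\,5.6]{Bal20}.

\begin{Prop}
\label{Prop:rigid}
If $\cK$ is rigid, the kernel of every homological field is a maximal Serre $\otimes$-ideal. The homological primes are then exactly the maximal Serre $\otimes$-ideals.
\end{Prop}

\begin{proof}
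Let $\cB\supsetneq\Ker(H)$ be a Serre $\otimes$-ideal. Pick $f\colon a\to b$ lying in~$\cB$ with $H(f)\neq0$. The mate $a\otimes b^\vee\to\unit$ has the same two properties, so we may assume $b=\unit$. Let $g\colon\unit\to c$ be the next map in an exact triangle on~$f$. Then $g\otimes f\cong g\circ f=0$, so $H(g)$ is nilpotent by Corollary~\ref{Cor:simple}. Hence $Q_\cB(\hat g)$ is nilpotent. On the other hand $Q_\cB(\hat f)=0$, so $Q_\cB(\hat g)$ is a monomorphism, and so are its tensor powers, by flatness. Thus $\hat\unit\in\cB$, and $\Ker(H)$ is maximal. By Theorem~\ref{Thm:classif}, all homological primes are maximal. For the converse take $S=\{\mathrm{id}_\unit\}$.
\end{proof}

\section{The Nilpotence Theorems}

The reader may want to take $\cB_0=0$ on first reading.

\begin{Thm}
\label{Thm:main}
Let $\cK$ be an essentially small tensor-triangulated category, $W\subseteq\Spc(\cK)$ a closed subset and $\cB_0\subseteq\mK$ a Serre $\otimes$-ideal. Let $f\colon\hat x\to F$ be a morphism in $\MK$, with $x\in\cK$ and $F$ flat. The following are equivalent:
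\begin{enumerate}[\rm(i)]
\item $H(f)$ is nilpotent for every homological field $H$ over $W$ with $\cB_0\subseteq\Ker(H)$.
\item $Q_\cB(f)$ is nilpotent for every homological prime $\cB\supseteq\cB_0$ with $\phi(\cB)\in W$.
\item There exist $n\geq1$ and $s\in\cK$ with $\supp(s)\supseteq W$ and $Q_{\cB_0}(f\pot n\otimes\hat s)=0$.
\end{enumerate}
Moreover, for $s$ as in {\rm(iii)}, the morphism $Q_{\cB_0}(f\otimes\hat z)$ is nilpotent for every $z\in\cK$ with $\supp(z)\subseteq\supp(s)$.
\end{Thm}

\begin{proof}
(i)$\Rightarrow$(ii). By Theorem~\ref{Thm:classif}, $\cB$ is the kernel of a field $H\colon\cK\to\cC$. The induced functor $(\mK)/\cB\to\cC$ is faithful and $f\pot n$ has finitely presented source. So $H(f)\pot n=0$ implies $Q_\cB(f)\pot n=0$, by Remark~\ref{Rem:quotient}.

(ii)$\Rightarrow$(iii). Let $S$ be the class of morphisms $g\colon x\pot n\otimes s\to y$ of~$\cK$, with $n\ge0$ and $\supp(s)\supseteq W$, such that
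\[
\ker(\hat g)\subseteq\ker(f\pot n\otimes\hat s).
\]
It is multiplicative, by two applications of Lemma~\ref{Lem:tors}\,(d). This is where we need $F$ to be flat. For $g\in S$ as above, $f\pot n\otimes\hat s$ factors through $\im(\hat g)$. So if (iii) fails then $\cB_0$ avoids~$S$, and we can choose a homological prime $\cB\supseteq\cB_0$ avoiding~$S$. The class $S$ contains $\mathrm{id}_s$ whenever $\supp(s)\supseteq W$. Hence $\phi(\cB)$ belongs to all these supports, whose intersection is~$W$.

By~(ii), $Q_\cB(f\pot n)=0$ for some~$n$. Write $F\pot n$ as a filtered colimit of finitely presented modules~$N_j$. For some~$j$, the morphism $f\pot n$ factors through a map $h\colon\hat x\pot n\to N_j$ with $Q_\cB(h)=0$. Composing $h$ with an embedding $N_j\rightarrowtail\hat y$ gives a morphism $g\colon x\pot n\to y$ of~$\cK$ which belongs to $S$ and lies in~$\cB$. This is a contradiction.

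(iii)$\Rightarrow$(i). As $H$ factors through $Q_{\cB_0}$, we have $H(f)\pot n\otimes H(s)=0$, with $H(s)$ flat and non-zero. Corollary~\ref{Cor:simple} and Remark~\ref{Rem:quotient} give $H(f)\pot n=0$.

For the last claim, Lemma~\ref{Lem:tors}\,(b) shows that the objects $z$ with $Q_{\cB_0}(f\pot m\otimes\hat z)=0$ for some~$m$ form a thick $\otimes$-ideal. It contains~$s$, hence a tensor power of every object supported in $\supp(s)$.
\end{proof}

\begin{Rem}
If $\cK$ is rigid, $z$ is a summand of a tensor multiple of $z\pot m$, so the last conclusion becomes $Q_{\cB_0}(f\pot m\otimes\hat z)=0$. With Proposition~\ref{Prop:rigid} and $\cB_0=0$ we recover \cite[Thm.\,4.1]{Bal20}. In general the power of~$z$ is needed: take $f=\mathrm{id}_\unit$, $W=\varnothing$, $s=0$ and $z$ a non-zero nilpotent object.
\end{Rem}

\begin{Cor}
\label{Cor:flagship}
Let $f$ be a morphism of~$\cK$.
\begin{enumerate}[\rm(a)]
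\item It is nilpotent in every homological field if and only if it is nilpotent.
\item It is nilpotent in every homological field over a given $\cP\in\Spc(\cK)$ if and only if $f\pot n\otimes s=0$ in $\cK/\cP$ for some $n\geq1$ and some $s\notin\cP$.
\end{enumerate}
\end{Cor}

\begin{proof}
Apply Theorem~\ref{Thm:main} to~$\hat f$. For~(a) take $\cB_0=0$, $W=\Spc(\cK)$ and $z=\unit$. For~(b) take $\cB_0=\cB_\cP$ and $W=\overline{\{\cP\}}$.
\end{proof}

\begin{Rem}
\label{Rem:big}
Let $\cT$ be a compactly generated tensor-triangulated category whose tensor product preserves coproducts, and such that $\cK=\cT^c$ contains $\unit$ and is closed under~$\otimes$. For $Z\in\cT$, the module $\hat Z=\Hom_\cT(-,Z)|_\cK$ is a filtered colimit of representables \cite[\S\,2]{Kra00}, hence flat. The natural map $\hat Z\otimes\hat Z'\to\widehat{Z\otimes Z'}$ is invertible, since both sides are homological and coproduct-preserving in each variable and they agree on compact objects. So every homological field $H\colon\cK\to\cC$ extends to a coproduct-preserving homological $\otimes$-functor $H\colon\cT\to\Ind(\cC)$ with flat values.
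\end{Rem}

\begin{Cor}
Let $\cT$ be as in Remark~\ref{Rem:big}, and let $f\colon x\to Z$ be a morphism with $x$ compact. Then $f$ is nilpotent if and only if $H(f)$ is nilpotent for every homological field $H$ of~$\cT^c$. It is nilpotent in the fields over a closed subset $W$ if and only if $f\pot n\otimes s=0$ for some $n\geq1$ and some compact $s$ with $\supp(s)\supseteq W$.
\end{Cor}

\begin{proof}
Apply Theorem~\ref{Thm:main} to $F=\hat Z$. By Yoneda's Lemma, the functor $Z\mapsto\hat Z$ is faithful on maps with compact source.
\end{proof}

\section{In the presence of a model}

We say that $\cK$ \emph{has a model} if it is the homotopy category of a small stable symmetric monoidal $\infty$-category~$\cD$ whose tensor product is exact in each variable. Remark~\ref{Rem:big} then applies to the homotopy category $\cT$ of $\Ind(\cD)$. Here $\cT^c$ is the idempotent completion of~$\cK$, which has the same modules. We refer to \cite{Lur17} for Day convolution, free algebras and module categories.

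\begin{Cons}
\label{Cons:L}
Let $X\in\cT$. Symmetric sequences in $\Ind(\cD)$ form a stable symmetric monoidal $\infty$-category, compactly generated by the $z\langle n\rangle$ with $z\in\cK$. Let $R$ be the free $\mathbb{E}_\infty$-algebra on $X\langle1\rangle$. The symmetric group $\fS_n$ permutes the summands of $X\langle1\rangle\pot n([n])$ simply transitively, so again $R(I)\simeq X\pot I$. Let $\cL_X$ be the homotopy category of compact $R$-modules. Define the tensor-triangulated functor $i\colon\cK\to\cL_X$ and the object $Y\in\cL_X$ by the formulas in the proof of Theorem~\ref{Thm:exist}. The objects $i(z)\otimes Y\pot n=R\otimes z\langle n\rangle$ generate $\cL_X$ as a thick subcategory, and adjunction gives
\begin{equation}
\label{eq:half-model}
\Hom_{\cL_X}\big(i(z)\otimes Y\pot n,\,i(w)\big)\;\cong\;\Hom_\cT(z,\,X\pot n\otimes w)
\end{equation}
for $z,w\in\cK$. This is compatible with tensor products. Precomposing with a permutation $\sigma$ of $Y\pot n$ corresponds to postcomposing with the permutation $\sigma^{-1}$ of~$X\pot n$. The case $n=0$ says that $i$ is fully faithful.
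\end{Cons}

\begin{Thm}
\label{Thm:model}
Suppose that $\cK$ has a model. Let $X$ be the coproduct of a set of representatives of the objects of~$\cK$, and let $\cL=\cL_X$. Then every homological prime of $\cK$ is the preimage of a maximal Serre $\otimes$-ideal of $\mmod\cL$. In particular, a morphism of $\cK$ which lies in all maximal Serre $\otimes$-ideals of $\mmod\cL$ is nilpotent.
\end{Thm}

\begin{proof}
Let $\cB$ be maximal among the ideals avoiding a multiplicative class~$S$. For $n\geq0$, consider the homological functor $U_n$ on~$\cL$ given by evaluation at~$[n]$, followed by $Z\mapsto Q_\cB(\hat Z)$. Extend it to an exact functor on $\mmod\cL$, and form the Serre $\otimes$-ideal
\[
\cB'=\{M\in\mmod\cL\mid U_n(M\otimes\hat a)=0\text{ for all }n\geq0\text{ and }a\in\cL\}.
\]
For $g$ in $\cK$ we have $U_n(i(g)\otimes a)\cong Q_\cB(\hat g)\otimes U_n(a)$, by Remark~\ref{Rem:big}. So if $g$ lies in~$\cB$, then $i(g)$ lies in~$\cB'$.

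For $s\colon x\to y$ in $S$, define $s^\flat\colon i(x)\otimes Y\to\unit$ as before, using \eqref{eq:half-model} and a split monomorphism $y\to X$. The value of $s_1^\flat\otimes\cdots\otimes s_n^\flat$ at~$[n]$, restricted to one summand of its source, is $s_1\otimes\cdots\otimes s_n$ followed by a split monomorphism. So $U_n$ does not kill this product, and $\cB'$ avoids~$S^\flat$. Lemma~\ref{Lem:tors}, applied in $(\mmod\cL)/\cB'$, yields a maximal Serre $\otimes$-ideal $\cM\supseteq\cB'$ modulo which every $s^\flat$ is an epimorphism. The preimage of $\cM$ in $\mK$ contains $\cB$ and avoids~$S$, so it equals~$\cB$. The last sentence follows from Theorem~\ref{Thm:main}.
\end{proof}

\section{Examples}

We first show that Theorem~\ref{Thm:A} can be reduced neither to rigid categories nor to maximal ideals of $\mK$.

\begin{Exa}
\label{Exa:no-duals}
Let $\cK$ be the bounded derived category of vector spaces of at most countable dimension. It has an object with $x\cong x\oplus\unit$. If an additive $\otimes$-functor makes $x$ dualizable, then $\dim(x)=\dim(x)+1$ in the target, which is therefore zero.
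\end{Exa}

\begin{Exa}
\label{Exa:counter}
We prove Theorem~\ref{Thm:C}. Let $V$ be the $\bbQ$-vector space with basis $u,v,e_1,e_2,\dots$ Consider the $\bbQ[t]$-linear maps
\[
\alpha\colon V[t]\to V[t],\qquad e_j\colon\bbQ[t]\to V[t],\qquad e_j^*\colon V[t]\to\bbQ[t],
\]
where $\alpha$ sends $u$ to $tv$ and kills the other basis vectors, and $e_j^*$ is the coordinate function of~$e_j$. Let $\cE$ be the $\bbQ$-linear additive $\otimes$-category whose objects are the formal finite sums of tensor powers of $V[t]$ over $\bbQ[t]$, and whose morphisms are the $\bbQ[t]$-linear maps generated by the above maps and the symmetries. Let $\cK'$ be its bounded homotopy category. For $c\in\bbQ$, setting $t=c$ and taking homology defines a homological field $H_c$ of~$\cK'$, with values in graded vector spaces of at most countable dimension.

A given complex or chain map can be written using $e_j$ and $e_j^*$ only for $j\le N$, for some~$N$. It can then be evaluated, naturally, on any module equipped with maps $\alpha$, $e_j$, $e_j^*$ for $j\le N$. For $m\geq N$ we apply this to the subspaces $E_m=\langle e_1,\dots,e_m\rangle$ and $V_m=\langle u,v\rangle\oplus E_m$. They give direct summands of~$V[t]$ compatible with these maps.

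\emph{Claim 1: If $H_0(x)=0$ then $H_1(x)=0$.} The complex $x$ is the union of its direct summands $x(V_m)$, which are bounded complexes of finite free $\bbQ[t]$-modules. Each is acyclic at $t=0$, hence at some $t=c\neq0$, by semicontinuity of rank. Rescaling $u$ identifies the fibers at $c$ and at~$1$. The claim follows.

\emph{Claim 2: If $g\colon x\to y$ is a chain map with $H_0(g)\neq0$, then there are maps $a,b$ in $\cK'$ such that $b\circ g\circ a$ is the identity of a shift of~$\unit$.} At $t=0$ we have $\alpha=0$, so $V$ is isomorphic to $\bigcup_mE_m$, compatibly with $\alpha$ and with $e_j,e_j^*$ for $j\leq N$. Hence for some $m$ the map $g(E_m)\colon x(E_m)\to y(E_m)$ of finite complexes of $\bbQ$-vector spaces is non-zero on homology. The inclusion $x(E_m)\otimes_\bbQ\unit\to x$ and the projection $y\to y(E_m)\otimes_\bbQ\unit$ are built from the $e_j$ and $e_j^*$, so they are chain maps over~$\cE$. Their composite with $g$ is $g(E_m)\otimes_\bbQ\unit$, for which the claim is linear algebra.

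Let $\cK$ be the Verdier quotient of $\cK'$ by the objects killed by~$H_0$. By Claim~1, both $H_0$ and $H_1$ descend to~$\cK$. Every morphism of $\cK$ is isomorphic, as an arrow, to the image of a chain map. So by Claim~2, every proper Serre $\otimes$-ideal of $\mK$ is contained in $\cM=\Ker(H_0)$. Applied to identities, Claim~2 shows that every non-zero object has a shift of $\unit$ as a summand, so $\Spc(\cK)$ is a point. Finally, $\alpha$ lies in~$\cM$. It is not nilpotent, since $H_1(\alpha)$ is a non-zero map of vector spaces.\qed
\end{Exa}

In this example $\phi$ is not injective. We end by showing that Schur-finiteness, in an integral form of the notion of \cite{Del02}, rules this out. The idea that it should do so comes from \cite{Hys26,BN26}, which treat rigid categories.

\begin{Def}
We call $\cK$ \emph{Schur-finite} if for every $x\in\cK$ and every prime number~$p$, there are $n\geq1$ and a non-zero idempotent of $\bbZ_{(p)}[\fS_n]$ whose image in $\End(x\pot n)_{(p)}$ is zero.
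\end{Def}

\begin{Rem}
\label{Rem:types}
Let $\cC$ be a simple tensor-abelian category. By Corollary~\ref{Cor:simple}, every integer is nilpotent or invertible on~$\unit$. So either $\cC$ is $\bbQ$-linear and we put $k=\bbQ$, or it is $\bbZ/p^r$-linear and we put $k=\mathbb{F}_p$. Let $G$ be a product of symmetric groups. Its simple $k$-representations $D$ are absolutely simple and self-dual \cite[Thm.\,11.5]{Jam78}. Let $e_D$ be a corresponding primitive idempotent, lifted to $(\bbZ/p^r)[G]$ in the second case.

For an object $V$ of $\cC$ with $G$-action, let $\tau(V)=\{D\mid e_DV\neq0\}$. The radical of the group ring is nilpotent, so $V$ has a finite filtration with subquotients of the form $D\otimes_kN$, and $\tau(V)$ is the set of those $D$ which occur with $N\neq0$. Hence $\tau$ of an induced or restricted object consists of the composition factors of the induced or restricted members of~$\tau(V)$. If $V$ and $V'$ are flat, with actions of $G$ and~$G'$, then $\tau(V\otimes V')=\{D\boxtimes D'\mid D\in\tau(V),\,D'\in\tau(V')\}$ for the group $G\times G'$, by Corollary~\ref{Cor:simple}.

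Define the \emph{type} of a flat object $w$ to be $t(w)=\coprod_{n\ge0}\tau(w\pot n)$, where $\fS_n$ permutes the factors. For flat $w,w'$ we obtain the following rules.
\begin{enumerate}[\rm(1)]
\item The types of $w\oplus w'$ and $w\otimes w'$ depend only on $t(w)$ and $t(w')$, and increase with them. Indeed, they consist of the composition factors of the modules induced from, respectively restricted diagonally from, the $D\boxtimes D'$ with $D\in t(w)$ and $D'\in t(w')$. Also $t(w)\subseteq t(w\oplus w')$.
\item A flat extension of $w'$ by $w$ has type $t(w\oplus w')$, because its $n$-th tensor power has an equivariant filtration with associated graded $(w\oplus w')\pot n$.
\item If $H$ is a homological field of a category with a model and $a\to b\to c\to\Sigma a$ is an exact triangle, then $t(Hb)\subseteq t(Ha\oplus Hc)$. Indeed, in the model $b\pot n$ has a finite equivariant filtration with associated graded $(a\oplus c)\pot n$, and $H$ turns it into equivariant exact sequences.
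\item Choose $a_D\in\bbZ[\fS_n]$ whose image in $k[\fS_n]$ is a non-zero multiple of $1-e_D$. Then $D\notin t(w)$ if and only if $a_D$ acts invertibly on $w\pot n$. (If $k=\mathbb{F}_p$, use that $p$ is nilpotent.) Invertibility is detected by cones. So for a homological field~$H$, both $k$ and the types $t(Hx)$ depend only on the triangular prime over which $H$ lives.
\end{enumerate}
\end{Rem}

\begin{Thm}
\label{Thm:Schur}
If $\cK$ has a model and is Schur-finite, then $\phi\colon\Spch(\cK)\to\Spc(\cK)$ is bijective. Hence any family of homological fields with a member over each triangular prime detects nilpotence in~$\cK$.
\end{Thm}

\begin{proof}
By Theorem~\ref{Thm:classif} and Corollaries~\ref{Cor:surj} and~\ref{Cor:flagship}, it suffices to show that two fields over the same prime $\cP$ make the same morphisms nilpotent. These fields factor through $\cK/\cP$, which is Schur-finite and has a model \cite[Thm.\,I.3.6]{NS18}. So we may assume $\cP=0$. Let $H_1$ be a field over~$0$ and let $f\colon x\to y$ satisfy $H_1(f)=0$. It is enough to find $n$ and $s\neq0$ with $f\pot n\otimes s=0$, for then $f$ is nilpotent in every field over~$0$. Suppose that there are none.

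Take $\cL=\cL_y$ in Construction~\ref{Cons:L} and regard $\cK$ as a subcategory of~$\cL$. By \eqref{eq:half-model}, $f$ corresponds to a composite $f^\flat\colon x\otimes Y\to y\otimes Y\to\unit$. Consider the thick $\otimes$-ideal
\[
\cJ=\{a\in\cL\mid\Hom_\cL(a\otimes b,c)=0\text{ for all }b\in\cL,\ c\in\cK\}.
\]
Passing to $\cL/\cJ$ does not change the morphisms with target in~$\cK$. So by \eqref{eq:half-model} the morphisms $(f^\flat)\pot n\otimes s$, for $n\geq0$ and $0\neq s\in\cK$, are non-zero in $\cL/\cJ$. They form a multiplicative class. Corollary~\ref{Cor:exist} provides a homological field $H$ of~$\cL$ which kills $\cJ$ and none of these morphisms. Its restriction to $\cK$ lives over~$0$, and $H(f^\flat)$ is an epimorphism by Corollary~\ref{Cor:simple}. We write $t(a)$ for $t(Ha)$ and use rules (1)--(4) of Remark~\ref{Rem:types}.

First, $t(Y)\subseteq t(y)$. Indeed, if $D\notin t(y)$, then $a_D$ is invertible on $y\pot n$ in~$\cK$. Let $a_D^*$ be its image under $\sigma\mapsto\sigma^{-1}$. Testing on the generators of~$\cL$ with \eqref{eq:half-model}, we see that the cone of $a_D^*$ on $Y\pot n$ belongs to~$\cJ$. Since $D$ is self-dual, $a_D^*$ is another admissible choice of~$a_D$. So $D\notin t(Y)$ by~(4).

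Let $z$ be the cone of~$f$. Since $H_1(f)=0$, the object $H_1(z)$ is an extension of $H_1(\Sigma x)$ by $H_1(y)$. By (2) and~(4) we get $t(z)=t(y\oplus\Sigma x)$.

Let $a$ and $b$ be the fibers of $x\otimes Y\to\unit$ and $y\otimes Y\to\unit$, and put $w=b\oplus\Sigma a$. Both maps become epimorphisms under~$H$. So (2) gives $t(y\otimes Y)=t(b\oplus\unit)$ and $t(\Sigma x\otimes Y)=t(\Sigma a\oplus\Sigma\unit)$. The octahedral axiom gives an exact triangle $b\to z\otimes Y\to\Sigma a\to\Sigma b$. Using (3) for the first inclusion and (1) for the rest, we obtain
\[
t(z\otimes Y)\subseteq t(w)\subseteq t(w\oplus\unit)\subseteq t(w\oplus\unit\oplus\Sigma\unit)=t\big((y\oplus\Sigma x)\otimes Y\big)=t(z\otimes Y).
\]
So all these types are equal. From $t(w\oplus\unit)=t(w)$ and~(1) we deduce, for every~$N$,
\[
t(\unit^{\oplus N})\subseteq t(w\oplus\unit^{\oplus N})=t(w)=t(z\otimes Y)\subseteq t(z\otimes y).
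\]
But $(k^N)\pot n$ contains the regular representation of $\fS_n$ for $N\geq n$. Hence $t(z\otimes y)$ contains every simple representation of every~$\fS_n$. This contradicts Schur-finiteness of $z\otimes y$, taken at the characteristic of~$k$, or at any $p$ if $k=\bbQ$, because a non-zero idempotent acts non-trivially on some simple representation.
\end{proof}

\begin{Exa}
Let $\cK$ be linear over a field~$k$, with a model and a conservative $k$-linear tensor-triangulated functor to the bounded derived category of finite-dimensional vector spaces. Examples are the bounded derived categories of finite-dimensional modules over monoids or cocommutative bialgebras. Then $\cK$ is Schur-finite.

To see this we may assume that $k$ is a $\bbZ_{(p)}$-algebra, as otherwise $\End(x\pot n)_{(p)}=0$. The partition $((p-1)m,(p-1)(m-1),\dots,p-1)$ is a $p$-core, so its central idempotent $e$ has coefficients in $\bbZ_{(p)}$. For $m\gg0$ this partition contains an arbitrarily large rectangle. So $e$ kills the corresponding tensor power of any given finite free graded $\bbZ_{(p)}$-module, as it does so over~$\bbQ$ \cite[\S\,1]{Del02}. By conservativity $1-e$ is invertible on $x\pot n$, and $e$ acts as zero.

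Thus $\phi$ is bijective for all these categories. They include Xu's example \cite[Ex.\,3.8]{Xu26}, the monoid $\{1,b\}$ with $b^2=b$. There $\mK$ has a single maximal Serre $\otimes$-ideal, whereas $\Spch(\cK)$ and $\Spc(\cK)$ both have two points.
\end{Exa}

\end{document}
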